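\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\as}{\alpha_s}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\bq}{\boldsymbol{q}}

\begin{document}

\title{High-$Q^2$ Charged Current Scattering at Fixed Visible Energy:\\
the $W$ Propagator Mass without Parton Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mass of the spacelike $W$ is measured from the fall of the charged current
cross-section with $Q^2$. Scaling violations also change this shape, so existing
determinations rest on parton distribution functions (PDFs) and their evolution.
We show that this input can be removed by binning events in $\xi$, the fraction
of the proton momentum which does not escape down the beam pipe, instead of
Bjorken $x$. The $e^-p-e^+p$ difference then obeys an Adler sum rule separately
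at each $\xi$, to all orders in $\as$ at leading power. For
$R^2\ll Q^2\ll\xi s$, where $R$ is fixed by the beam hole, its $Q^2$ dependence
is that of the propagator alone. No weighted integral of inclusive data can do
the same: in leading logarithms its worst-case scaling violation decreases no
faster than $1/\ln s$, against $s^{-1+o(1)}$ for the new observable. We
calculate the $O(\as)$ corrections at finite energy, whose shapes do not depend
on PDFs, and the leading correction in $R^2/Q^2$. In an example with LHeC
kinematics the QCD correction to the shape drops from $11\%$ to about $2\%$ or
less. No data are analysed.
\end{abstract}

\section{Introduction}

At lowest order in the electroweak couplings, the charged current (CC)
cross-section for unpolarized $e^\mp p$ scattering is
\begin{equation}
\frac{d^2\sigma^\mp}{dx\,dQ^2}=\frac{\sigma_0(Q^2)}{2}
\left[Y_+f_2^\mp-y^2f_L^\mp\pm Y_-f_3^\mp\right],\qquad
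\sigma_0=\frac{G_\mu^2}{2\pi}\left(\frac{M_W^2}{Q^2+M_W^2}\right)^2 ,
\label{eq:xsec}
\end{equation}
where $y=Q^2/(xs)$, $Y_\pm=1\pm(1-y)^2$, $f_{2,L}=F_{2,L}/x$ and $f_3=F_3$. A beam
polarization $P_e$ supplies a factor $1\mp P_e$. In the parton model $f_L=0$ and
\begin{equation}
f_{2,3}^-=U\pm\bar D,\qquad f_{2,3}^+=D\pm\bar U ,
\end{equation}
with $U=u+c$ and $D=d+s$. We work with five massless flavours, set $V_{tb}=1$ and
leave out top production. We shall often need
\begin{equation}
a=\frac{C_F\as}{2\pi},\qquad p(z)=\frac{1+z^2}{1-z}.
\end{equation}

The mass which appears in $\sigma_0$ can be compared with that of real $W$
bosons, and a disagreement would signal new physics. The difficulty is that the
$f_i$ depend on $Q^2$ as well. In this paper we construct an observable in which
that dependence cancels.

Sec.~\ref{sec:limit} reviews the existing determinations and derives a limit on
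what inclusive data can achieve. Sec.~\ref{sec:sumrule} contains the main result,
a sum rule which holds at fixed visible energy. The QCD corrections at finite
energy are calculated in Sec.~\ref{sec:qcd}, and photon radiation is considered
in Sec.~\ref{sec:ew}. In Sec.~\ref{sec:mw} we extract $M_W$ and give numerical
estimates. Sec.~\ref{sec:summary} summarizes what has and has not been shown.

\section{Uncertainties on the Propagator Mass}
\label{sec:limit}

\subsection{Present determinations}

Cooper-Sarkar, Bodek, Long, Rizvi and Spiesberger~\cite{source} reported HERA
values of the propagator mass with PDF errors of $1.5$ and $2.8$~GeV. They also
estimated that $40\,{\rm pb}^{-1}$ would give a statistical error of $0.24$~GeV if
the normalization were tied to $M_W$ through the Standard Model (SM). Both
approaches have since been taken much further.
\begin{itemize}
\item {\bf Propagator mass.} With its complete data set, H1~\cite{H1} finds
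\[
M_W^{\rm prop}=80.62\pm0.67\,{\rm[stat]}\pm0.17\,{\rm[syst]}\pm0.38\,{\rm[PDF]}~{\rm GeV}.
\]
\item {\bf On-shell mass.} Imposing the SM relations between masses and
couplings, H1 obtains $80.520\pm0.115$~GeV. The projected error is $6$--$12$~MeV
at the LHeC~\cite{LHeC} and $3.6$~MeV if FCC-eh data are added~\cite{FCC}. The
projected sensitivity comes mainly from the neutral current (NC) vector
couplings, and comparatively little of it from the propagator~\cite{FCC}.
\end{itemize}
These are simultaneous fits to NC and CC data. The fits of Refs.~\cite{H1,LHeC}
use a 13-parameter form for the PDFs, evolved at NNLO.

In principle there is an alternative. The Adler sum rule~\cite{adler},
\begin{equation}
\int_0^1dx\,(f_2^--f_2^+)=1 ,
\label{eq:adler}
\end{equation}
is independent of $Q^2$. However, data exist only for $x\geq Q^2/s$, and evolution
carries valence quarks across this boundary. Truncated moments~\cite{forte} deal
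with the boundary by evolving the data. We now ask whether some weight could make
the evolution unnecessary.

\subsection{A limit on inclusive measurements}
\label{sec:nogo}

Suppose that $q=f_2^--f_2^+$ could be isolated at every accessible point. Consider
$S=\int dx\,w(x)q(x,Q^2)$, where $w$ is continuous and vanishes below
$x_0=Q^2_{\max}/s$. Leading-order evolution through the interval
$\tau=\int a\,d\ln\mu^2$ multiplies the momentum of each valence quark by a random
factor $z\in(0,1]$. Denoting averages over $z$ by $\E$, the DGLAP equation gives
\begin{equation}
\E\,z^{N-1}=\exp\left[\tau\int_0^1dz\,p(z)\,(z^{N-1}-1)\right],
\qquad \E(1-z)=1-e^{-4\tau/3}\equiv\beta .
\label{eq:LL}
\end{equation}
The change in $S$ is therefore $\int d\eta\,q(\eta)\,(Aw)(\eta)$, where $q$ is taken
at the lower scale and $(Aw)(\eta)=\E\,w(z\eta)-w(\eta)$. For every choice of $w$,
\begin{equation}
\sup_\eta|(Aw)(\eta)|\;\geq\;\frac{\beta\,\sup|w|}{1+\ln(1/x_0)} .
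\label{eq:nogo}
\end{equation}

To prove this let $\phi(x)=\max\{0,1+\ln(x/x_0)\}$. For $\eta\geq x_0$,
\[
\phi(\eta)-\phi(z\eta)\geq\min\{\ln(1/z),1\}\geq1-z ,
\]
so that $A\phi\leq-\beta$ on $[x_0,1]$. Choose any $c>\sup|Aw|/\beta$ and put
$\psi=w-c\phi$. Then $A\psi>0$ on $[x_0,1]$, while $\psi\leq0$ below $x_0$. If $\psi$
were positive anywhere it would have a maximum above $x_0$, and at a maximum
$A\psi\leq0$. Hence $w\leq c\,\phi(1)$. The same argument applies to $-w$, and
Eq.~\ref{eq:nogo} follows.

A narrow distribution $q$ of unit integral, placed where $|Aw|$ is largest, changes
$S$ by the left side of Eq.~\ref{eq:nogo}. Thus no inclusive weight removes the
scaling violation for all PDFs, and raising the beam energy helps only as
$1/\ln s$. To do better we must use the hadronic final state.

\section{A Local Adler Sum Rule}
\label{sec:sumrule}

\subsection{The visible momentum fraction}

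Let $l$ and $P$ be the beam momenta. A final state particle with momentum $k$
carries the fraction $\xi_k=l\cdot k/l\cdot P=(E+p_z)/(2E_p)$ of the proton's
light-cone momentum. We call it {\it forward} if its laboratory angle to the
proton beam is less than a fixed $\theta_0$, and {\it visible} otherwise. For
massless particles the forward condition reads
\begin{equation}
k_T<\xi_kR\quad\Longleftrightarrow\quad 2k\cdot P<\xi_kR^2,\qquad
R=2E_p\tan(\theta_0/2).
\label{eq:cone}
\end{equation}
The neutrino carries the fraction $Q^2/s$, so we may define
\begin{equation}
\xi=1-\sum_{\rm forward}\xi_k=\frac{Q^2}{s}+\sum_{\rm visible}\xi_k .
\label{eq:xi}
\end{equation}
The second form shows that no forward detector is needed. At small $y$, $\xi$ is
simply the visible energy in units of $E_p$.

In the parton model $\xi=x$. In QCD, radiation at angles above $\theta_0$ lowers $x$
but leaves $\xi$ unchanged. Increasing $Q^2$ adds radiation only of this kind, and
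such radiation conserves the number of quarks minus antiquarks. This is the origin
of the sum rule.

The energy in a forward cone has been studied as the nucleon energy
correlator~\cite{NEC,CLZ}, which is related to fracture functions~\cite{TV,CMT}.
The closest work is that of Cao, Liu and Zhu~\cite{CLZ}. They consider moments
$x^{N-1}$ with $N>1$ and a cone fixed in the Breit frame, and their observable
evolves with $Q^2$. We use instead the charge-odd first moment and a cone fixed in
the laboratory. The factorization theorem and the conservation laws used below are
known. We are not aware that their consequence for the $W$ propagator has been
noticed.

\subsection{Factorization and the sum rule}

Collins~\cite{collins}, completing work of Berera and Soper~\cite{BS}, proved the
following. Impose on deep inelastic scattering any requirement in the target
fragmentation region which is fixed relative to the incoming hadron. Then, up to
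powers of $1/Q$, the structure functions factorize with the {\it inclusive}
coefficient functions, and the conditional parton densities obey the
{\it ordinary} DGLAP equations. Ref.~\cite{CLZ} gives a separate derivation for
energy flow in a cone.

Fixing $\xi$ is such a requirement. The theorem is stated in terms of the
Breit-frame momentum fraction, so we must check that this agrees with $\xi_k$. In
that frame $|l_\perp|=Q\sqrt{1-y}/y$ and $l\cdot P=Q^2/(2xy)$. To first order in
$k_\perp$ the two fractions of a particle therefore differ by at most
$2x|k_\perp|/Q$. For forward particles this is of order $R/Q$, uniformly in $y$.
The structure functions differential in $\xi$ are thus
\begin{equation}
f_i^\mp(x,\xi,Q^2)=\sum_j\int_x^\xi\frac{dx'}{x'}\,
C_{i,j}^\mp\!\left(\frac{x}{x'},\frac{Q}{\mu}\right){\cal F}_j(x',\xi;\mu)
\label{eq:fact}
\end{equation}
up to powers of $R/Q$. The upper limit expresses momentum conservation. The
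densities ${\cal F}_j$ depend on $R$ but not on $Q$. They include all
non-perturbative effects, among them hadronization at the edge of the cone. The
requirement is symmetric under rotations about the beam and under reflections, so
no polarized densities appear.

We put $z=x/\xi$ and define
\begin{equation}
m_q(z,\xi;\mu)=\xi\,[{\cal F}_q-{\cal F}_{\bar q}](z\xi,\xi;\mu),\qquad
n_q(\xi)=\int_0^1dz\,m_q .
\end{equation}
We also write $n_U=n_u+n_c$ and $n_D=n_d+n_s$, and likewise for $m_q$. As in
Eq.~\ref{eq:adler}, valence quantities are assumed to be integrable at $z=0$. Three
facts now hold to all orders in $\as$.
\begin{itemize}
\item By CP invariance, an electron scatters from parton $j$ as a positron does
from $\bar\jmath$. The difference $\sigma^--\sigma^+$ therefore contains only the
$m_q$, and the gluon drops out.
\item The $m_q$ evolve in $z$, at fixed $\xi$, with the valence kernels. The first
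moments of these kernels vanish, because each flavour current is conserved. Hence
$n_q(\xi)$ does not depend on $\mu$.
\item The combination $f_2^--f_2^+$ is the convolution of $m_U-m_D$ with a single
non-singlet coefficient function. Eq.~\ref{eq:adler}, applied to a quark target,
shows that its first moment is exactly one.
\end{itemize}
Taking the first moment of Eq.~\ref{eq:fact} we obtain
\begin{equation}
\int_0^\xi dx\,\left[f_2^--f_2^+\right](x,\xi,Q^2)=n_U(\xi)-n_D(\xi),
\label{eq:local}
\end{equation}
where the right side is independent of $Q^2$. Integration over $\xi$ gives back
Eq.~\ref{eq:adler}.

\subsection{The measured cross-section}
\label{sec:measured}

An experiment measures not Eq.~\ref{eq:local} but
\begin{equation}
\Delta(\xi,Q^2)=\frac{d^2\sigma^-}{d\xi\,dQ^2}-\frac{d^2\sigma^+}{d\xi\,dQ^2},
\end{equation}
summed over the accessible $x$. If $r=Q^2/(\xi s)$ then $y=r/z$, and the accessible
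range is $z\geq r$.

Fix a scale $\mu_1$. Let ${\cal C}_{2,q}$, ${\cal C}_{L,q}$ and ${\cal C}_{3,q}$ be
the kernels which take $m_q(\mu_1)$ into $f_2^--f_2^+$, $f_L^--f_L^+$ and
$f_3^-+f_3^+$ at the scale $Q$. They are convolutions of coefficient functions with
the evolution operator. From the facts above, $\int_0^1{\cal C}_{2,q}\,dz=I_q$, where
$I_q=1$ for $u,c$, $I_q=-1$ for $d,s$ and $I_b=0$. Using $Y_+=2-Y_-$ in
Eq.~\ref{eq:xsec} gives
\begin{align}
\Delta&=\sigma_0\sum_q\int_r^1dz\,m_q(z,\xi;\mu_1)\,H_q(r/z),
\label{eq:exact}\\
H_q(y)&=I_q-\int_0^ydz\,{\cal C}_{2,q}
-\frac12\int_y^1dz\left[Y_-\!\left(\frac yz\right)({\cal C}_{2,q}-{\cal C}_{3,q})
+\frac{y^2}{z^2}\,{\cal C}_{L,q}\right].
\label{eq:H}
\end{align}
Both integrals in Eq.~\ref{eq:H} tend to zero with $y$, so $H_q\to I_q$. To all
orders in $\as$ we therefore have, for $Q\gg R$ and $r\to0$,
\begin{equation}
\boxed{\;\Delta(\xi,Q^2)\;\longrightarrow\;
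\frac{G_\mu^2}{2\pi}\left(\frac{M_W^2}{Q^2+M_W^2}\right)^2
\left[n_U(\xi)-n_D(\xi)\right].\;}
\label{eq:main}
\end{equation}
All information about the proton, and about QCD, sits in a factor which does not
depend on $Q^2$.

The approach to this limit can be bounded. Through three loops the valence
splitting and coefficient functions grow only as powers of $\ln z$ at small
$z$~\cite{MVV}. To this order Eq.~\ref{eq:H} gives $H_q-I_q=O(y\ln^k(1/y))$ for some
$k$. Suppose that $|m_q|\leq Cz^{-\omega}$ for $z<1/2$, with $0<\omega<1$. The
region $z<r$, which is missing from Eq.~\ref{eq:exact}, then contributes
$O(r^{1-\omega})$. The region $r<z<1/2$ contributes at most
\[
C\,r^{1-\omega}\int_0^1dy\,y^{\omega-2}\,|H_q(y)-I_q|=O(r^{1-\omega}),
\]
and the region $z>1/2$ contributes $O(r\ln^k(1/r))$. The correction to
Eq.~\ref{eq:main} is thus $O(r^{1-\omega})$.

The important point is that $m_q$ is very different from an ordinary PDF. When
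$\xi R\gg\Lambda_{\rm QCD}$, reaching small $z$ requires a hard visible emission. The
region lost at finite energy is then of order $\as$ and can be calculated, as we
show next.

\section{QCD Corrections at Finite Energy}
\label{sec:qcd}

\subsection{Next-to-leading order}
\label{sec:nlo}

Take an incoming parton with momentum $\eta P$. Let $z=x/\eta$, and let
$t=P\cdot p'/P\cdot q$, where $p'$ is the momentum of the outgoing quark. The real
emission terms for an incoming quark are~\cite{AEMP}
\begin{align}
\frac{df_2}{dz\,dt}&=a\left[\frac{z^2+t^2}{(1-z)(1-t)}+2+6zt\right],\qquad
\frac{df_L}{dz\,dt}=4azt,\nonumber\\
\frac{d(f_2-f_3)}{dz\,dt}&=2a\left[(1-z)(1-t)+2zt\right].
\label{eq:realq}
\end{align}
For an incoming gluon, with two doublets and $p_g=z^2+(1-z)^2$, they are
\begin{equation}
\frac{df_2}{dz\,dt}=\frac{\as}{2\pi}\left[p_g\left(\frac1t+\frac1{1-t}-2\right)
+8z(1-z)\right],\qquad
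\frac{df_L}{dz\,dt}=\frac{\as}{2\pi}\,8z(1-z).
\label{eq:realg}
\end{equation}
The gluon term in $f_3$ is odd under $t\to1-t$ and will not contribute.

The emitted parton has $2k\cdot P=(1-t)Q^2/(z\eta)$. Near the beam it has
$\xi_k=(1-z)\eta$. By Eq.~\ref{eq:cone} it is forward if
\begin{equation}
1-t<t_0=z(1-z)\,\eta^2R^2/Q^2 .
\end{equation}
There are two cases.

{\bf Visible emission.} Here $\xi=\eta$, so the PDF is evaluated at $\xi$ and no
convolution arises. Integrating the first of Eqs.~\ref{eq:realq} over $t<1-t_0$, and
dropping terms of order $t_0$, gives $a\,k(z)$ with
\begin{equation}
k(z)=p(z)\left[L-\ln z-\ln(1-z)\right]-\frac{3}{2(1-z)}+2+3z,\qquad
L=\ln\frac{Q^2}{\xi^2R^2}.
\label{eq:k}
\end{equation}
The other two give $2az$ for $f_L$ and $a(1+z)$ for $f_2-f_3$.
Eq.~\ref{eq:realg} is integrated over $t_0<t<1-t_0$.

{\bf Forward emission.} If the quark keeps the fraction $\zeta$ of its momentum,
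then $\xi=x=\zeta\eta$. In $4-2\epsilon$ dimensions the emission probability is
\[
a\,[p(\zeta)-\epsilon(1-\zeta)]\,\frac{(\mu^2e^{\gamma_E})^\epsilon}{\Gamma(1-\epsilon)}
\int_0^{(1-\zeta)^2\eta^2R^2}\frac{dk_T^2}{(k_T^2)^{1+\epsilon}} .
\]
After $\overline{\rm MS}$ subtraction this becomes $aB(\zeta,\eta)$, where
\begin{equation}
B(\zeta,\eta)=p(\zeta)\ln\frac{(1-\zeta)^2\eta^2R^2}{\mu^2}+1-\zeta .
\label{eq:B}
\end{equation}
It does not depend on $Q$, and neither does the corresponding gluon term. Integrals
of this type also appear in Refs.~\cite{CLZ,MPT}. As a check, the sum
\[
k+B=p(z)\ln\frac{Q^2(1-z)}{\mu^2z}-\frac{3}{2(1-z)}+3+2z
\]
is the standard coefficient function of $F_2$ for $z<1$.

By Eq.~\ref{eq:adler}, the virtual correction cancels the integral of all real
emission from a quark in $f_2$. It therefore turns $k$ into the distribution
$[k]_+$, and supplies a similar subtraction for $B$. The forward terms have $x=\xi$,
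and they combine with the Born term into $Q$-independent numbers $N_j(\xi)$. Their
valence combination is
\begin{equation}
n_q=N_q-N_{\bar q}=q_v(\xi)+a\int_0^1d\zeta\left[\frac{\theta(\zeta-\xi)}{\zeta}\,
q_v\!\left(\frac\xi\zeta\right)B\!\left(\zeta,\frac\xi\zeta\right)
-q_v(\xi)B(\zeta,\xi)\right].
\label{eq:n}
\end{equation}
The $\mu$ dependence of $B$ cancels that of the valence PDF $q_v$, as
Sec.~\ref{sec:sumrule} requires.

Inserting these results in Eq.~\ref{eq:xsec}, with $z=x/\xi$ and $y=r/z$, we find
\begin{equation}
\frac{d^3\sigma^-}{d\xi\,dQ^2dz}=\sigma_0\left[N_U(\xi)K_++N_{\bar D}(\xi)K_-
+N_g(\xi)K_g\right],
\label{eq:single}
\end{equation}
where
\begin{align}
K_+&=\delta(1-z)+a[k]_+-a\left[zy^2+\tfrac12(1+z)Y_-\right],\nonumber\\
K_-&=(1-y)^2\left\{\delta(1-z)+a[k]_+\right\}
-a\left[zy^2-\tfrac12(1+z)Y_-\right],\\
K_g&=\frac{\as}{2\pi}\left\{Y_+\left[p_g\,\big(L-\ln z-\ln(1-z)\big)-1+6z(1-z)\right]
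-4y^2z(1-z)\right\}.\nonumber
\end{align}
For positrons replace $U\to\bar U$ and $\bar D\to D$. At each $\xi$ the proton thus
enters through three numbers, where the inclusive cross-section needs three
functions.

The charge difference is
\begin{equation}
\Delta=\sigma_0\left[n_U(\xi)\,h_+-n_D(\xi)\,h_-\right],\qquad
h_\pm=\int_r^1dz\,K_\pm .
\label{eq:nlo}
\end{equation}
Written out, the two functions are
\begin{align}
h_+&=1-a\int_0^rk\,dz-a\int_r^1\left[zy^2+\tfrac12(1+z)Y_-\right]dz,\nonumber\\
h_-&=(1-r)^2\left[1-a\int_0^rk\,dz\right]
-a\int_r^1(1-z)k\left[\frac{2r}{z}-\frac{r^2(1+z)}{z^2}\right]dz\nonumber\\
&\qquad-a\int_r^1\left[zy^2-\tfrac12(1+z)Y_-\right]dz .
\label{eq:hpm}
\end{align}
They contain no PDFs. Let $\ell=\ln(1/r)$. Up to terms of relative order $r$, the
$zy^2$ term can be dropped and
\begin{gather*}
\int_0^rk\,dz=r\left(L+\ell+\tfrac32\right),\qquad
\int_r^1\tfrac12(1+z)Y_-\,dz=r\left(\ell+\tfrac12\right),\\
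\int_r^1\frac{1-z}{z}\,k\,dz=\tfrac12\ell^2+\left(L+\tfrac12\right)\ell+\tfrac12L
+\frac{\pi^2}{6}+\tfrac12,\qquad
r\int_r^1\frac{1-z^2}{z^2}\,k\,dz=L+\ell-\tfrac12 .
\end{gather*}
Hence
\begin{align}
h_+&\simeq1-ar\,(L+2\ell+2),\nonumber\\
h_-&\simeq(1-r)^2-ar\left(\ell^2+2L\ell+L+\frac{\pi^2}{3}+\frac52\right).
\label{eq:smallr}
\end{align}
Every QCD correction carries a factor $r$, in agreement with Eq.~\ref{eq:main}.

\subsection{Logarithms to all orders}

At $\mu=\xi R$ the densities ${\cal F}_j$ contain no large logarithm $L$. Through
$O(\as)$ they are sums of the $N_j(\xi)$ times calculable functions of $z$, because
a single emission is either forward or visible. Evolution acts on $z$ alone and
preserves this structure. The product form of Eq.~\ref{eq:single} therefore survives
next-to-leading logarithmic resummation, with one number $N_j(\xi)$ for each parton
species. The difference $\Delta$ still involves only $n_U$ and $n_D$. Dependence on
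the shape of the PDFs first arises at $O(\as^2)$, from one emission on each side of
the cone. In $\Delta$ it is confined to the terms which vanish with $r$.

In leading logarithms the size of those terms can be bounded to all orders. The
boundary condition is $m_q=n_q\delta(1-z)$ at $\mu=\xi R$, so that
\[
h_+=\E\,\theta(z-r),\qquad h_-=\E\,\theta(z-r)(1-r/z)^2 ,
\]
with $\tau$ measured from $\xi R$ to $Q$. For any $0\leq\omega<1$,
\[
0\leq1-h_+\leq1-h_-\leq\E\min\{1,2r/z\}\leq(2r)^\omega\,\E\,z^{-\omega}.
\]
Since $z^{-\omega}-1\leq z^{-\omega}(1-z)$, Eq.~\ref{eq:LL} gives
\[
\ln\E\,z^{-\omega}\leq\tau\int_0^1dz\,(1+z^2)z^{-\omega}
\leq\tau\left(\frac1{1-\omega}+\frac12\right).
\]
For $\tau\leq\ln(1/2r)$ we may choose $(1-\omega)^2=\tau/\ln(1/2r)$, and obtain
\begin{equation}
0\leq1-h_\pm\leq2r\exp\left[2\sqrt{\tau\ln(1/2r)}+\tau/2\right].
\label{eq:bound}
\end{equation}

This can be compared directly with Sec.~\ref{sec:nogo}. Integrate $f_2^--f_2^+$ over
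the same range $x>x_0$, but with a weight $w(\xi)$ which vanishes below a fixed
$\xi_0$. The result varies with $Q^2$ by at most $\sup|w|\int d\xi\,|n_U-n_D|$ times
the right side of Eq.~\ref{eq:bound}, taken at $r=x_0/\xi_0$ and at the largest
$\tau$. At fixed $R$ and fixed range of $Q^2$ this is $s^{-1+o(1)}$ for any PDFs,
whereas Eq.~\ref{eq:nogo} is of order $1/\ln s$. Both statements refer to leading
collinear logarithms. The double logarithms of $z$ in the higher kernels are not
resummed here.

\subsection{Corrections from the beam hole}
\label{sec:power}

It remains to find the leading power of $R/Q$. We do this at $O(\as)$ for $\Delta$,
with $r\to0$ and $R<Q$. The matrix element for a quark of momentum $p$ to emit a
gluon $k$ is the Born one times
\[
4\pi\as C_F\,\frac{(1+\hat s'^2/\hat s^2)\,Q^2}{2(p\cdot k)(p'\cdot k)},\qquad
\hat s=2l\cdot p,\quad \hat s'=2l'\cdot p' ,
\]
where $l'$ is the neutrino momentum. For $r\to0$ the $W$ transfers a transverse
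momentum $\bq$ with $\bq^2=Q^2$, and $\hat s'/\hat s$ becomes the light-cone fraction
$\zeta$ of the outgoing quark. Write the transverse momenta of the gluon and quark
as $(1-\zeta)\bk$ and $\zeta\bk'$, so that $\bq=(1-\zeta)\bk+\zeta\bk'$. The emission
probability is then
\begin{equation}
a\,p(\zeta)\,d\zeta\,\frac{d^2\kappa}{\pi}\,\frac{Q^2}{\bk^2(\bk-\bq)^2}
=a\,p(\zeta)\,d\zeta\,\frac{d^2\kappa'}{\pi}\,
\frac{(1-\zeta)^2Q^2}{(\bq-\zeta\bk')^2(\bq-\bk')^2}.
\label{eq:lf}
\end{equation}
The gluon is forward if $|\bk|<\eta R$, and the quark if $|\bk'|<\eta R$. They cannot
both be forward, since $Q>\eta R$. The total rate has no $O(\as)$ correction, so a
forward parton only moves an event from $\xi=\eta$ to a lower value.
\begin{itemize}
\item A forward gluon gives $\xi=\zeta\eta$. Averaging over azimuth leaves
$d\kappa^2[1/\kappa^2+1/(Q^2-\kappa^2)]$. The first term is already in
Eq.~\ref{eq:n}. The second integrates to $\eta^2R^2/Q^2$ at leading power.
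\item A forward quark gives $\xi=(1-\zeta)\eta$. The second form of
Eq.~\ref{eq:lf} integrates to $(1-\zeta)^2\eta^2R^2/Q^2$ at leading power.
\end{itemize}
We rename $\zeta\to1-\zeta$ in the second case and add. With $n=n_U-n_D$, the
correction to $\Delta/\sigma_0$ is
\begin{equation}
a\,\frac{\xi^2R^2}{Q^2}\int_0^1d\zeta\,\Big[p(\zeta)+\zeta+\zeta(1-\zeta)^2\Big]
\left[\frac{\theta(\zeta-\xi)}{\zeta^3}\,n\!\left(\frac\xi\zeta\right)-n(\xi)\right].
\label{eq:power}
\end{equation}
There is no term linear in $R/Q$ and no logarithm of $Q$. The function $n$ is the
one measured in Eq.~\ref{eq:main}, so this correction needs no outside input either.

\section{Electroweak Radiative Corrections}
\label{sec:ew}

Ref.~\cite{source} divides the photonic corrections into quarkonic, leptonic and
interference parts. Mass logarithms occur in the first two. Fermion number
conservation suppresses both of them in $\Delta$.

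The quarkonic logarithms amount to QED terms in the evolution
equations~\cite{spies}. Photons are counted in Eq.~\ref{eq:xi} like any other
particle. The QED kernels conserve each flavour number, and the photon density
cancels in $\Delta$ just as the gluon does. These logarithms are therefore absorbed
in $n_q(\xi)$ and leave no $Q^2$ dependence in Eq.~\ref{eq:main}.

For the leptonic logarithms, consider photons collinear to the lepton beam which
are missing from the hadronic sums. We follow the usual treatment of
Jacquet--Blondel variables~\cite{blum}, at Born level in QCD. If the lepton keeps a
fraction $z_e$ of its energy, the hadronic $p_T$ is unchanged and the true
inelasticity is $r/z_e$. The true momentum fraction and virtuality are then
$\lambda\xi$ and $\lambda Q^2$, where
\[
\lambda=\frac{z_e(1-r)}{z_e-r}=1+r\,\frac{1-z_e}{z_e-r},
\]
and the Jacobian is $\lambda^2$. Hence
\begin{equation}
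\Delta_{\rm obs}=\int dz_e\,D_e(z_e)\,\lambda^2\sigma_0(\lambda Q^2)
\left[n_U(\lambda\xi)-(1-r/z_e)^2\,n_D(\lambda\xi)\right],
\label{eq:isr}
\end{equation}
where $z_e>r$ and $\lambda\xi<1$. The function $D_e$ is the density of electrons
minus positrons in the electron, and its integral is one. As $r\to0$ we have
$\lambda\to1$, and Eq.~\ref{eq:main} is recovered. At first order the correction is
$O(\alpha\,r\ln(1/r)\ln(Q^2/m_e^2))$. It too involves only the measured $n_q$.

The remaining $O(\alpha)$ terms, from detected photons and from the loop diagrams,
are not removed by the sum rule. They are known for inclusive
variables~\cite{CCcorr} and must be applied in any precise analysis. We have not
re-evaluated them in bins of $\xi$.

\section{The Determination of $M_W$ at Fixed Visible Energy}
\label{sec:mw}

\subsection{Sensitivity to $M_W$}

Let $\Delta_1$ and $\Delta_2$ be the integrals of $\Delta$ over adjacent bins
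$[Q_1^2,Q_2^2]$ and $[Q_2^2,Q_3^2]$, for the same range of $\xi$. Integrating
Eq.~\ref{eq:main} gives the mass in closed form:
\begin{equation}
M_W^2=\frac{Q_3^2-\varrho\,Q_1^2}{\varrho-1},\qquad
\varrho=\frac{\Delta_1}{\Delta_2}\,\frac{Q_3^2-Q_2^2}{Q_2^2-Q_1^2}.
\label{eq:mass}
\end{equation}
Neither the PDFs nor $\as$, $G_\mu$, the NC couplings or the overall luminosity
appear. Only the relative normalization of the two beam charges is needed.

At finite $r$ we use Eq.~\ref{eq:nlo} with three bins $i=1,2,3$ at each $\xi$.
Eliminating $n_U$ and $n_D$ leaves one equation for $M_W$,
\begin{equation}
\det\left(\Delta_i,\;\int_idQ^2\,\sigma_0h_+,\;\int_idQ^2\,\sigma_0h_-\right)=0 .
\end{equation}
The same bins determine $n_D/n_U$. Through Eq.~\ref{eq:n} this gives the valence
ratio $d/u$ at a scale near $\xi R$, with no nuclear correction.

It is convenient to use $v=Q^2/(Q^2+M_W^2)$, since
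\[
\sigma_0\,dQ^2=\frac{G_\mu^2M_W^2}{2\pi}\,dv=54.5\,{\rm pb}\times dv,\qquad
\frac{\partial\ln\sigma_0}{\partial\ln M_W}=4v .
\]
For $r\to0$, and at lowest order, the events are uniform in $v$. Suppose that
${\cal N}^\mp$ events are collected with equal luminosities in a window of width
$\delta v$. The mean of $v$ in the difference sample has variance
$(\delta v^2/12)({\cal N}^-+{\cal N}^+)/({\cal N}^--{\cal N}^+)^2$. Its derivative with
respect to $\ln M_W$ is $4\,\delta v^2/12$. Therefore
\begin{equation}
\frac{\delta M_W}{M_W}=\frac{\sqrt3}{2\,\delta v}\,
\frac{\sqrt{{\cal N}^-+{\cal N}^+}}{{\cal N}^--{\cal N}^+}.
\label{eq:statdiff}
\end{equation}

If positrons are scarce, Eq.~\ref{eq:single} allows a fit to electron data alone,
still without a PDF parametrization. Such a fit relies on the calculated kernels,
and not on the all-order cancellation. The number $N_g$ is fixed by the events with
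$z<1$, which are a fraction $O(\as)$ of the total, so it does not affect the error
at lowest order. With $N_U$ and $N_{\bar D}\ll N_U$ both free, the Fisher information
gives
\begin{equation}
\frac{\delta M_W}{M_W}=\frac{1}{4\sqrt{{\cal N}^-V}},\qquad
V={\rm Var}(v)-\frac{{\rm Cov}(v,h)^2}{{\rm Var}(h)},\qquad h=(1-r)^2 ,
\label{eq:statsingle}
\end{equation}
where the averages are uniform in $v$.

\subsection{Numerical Estimates}

The numbers below are direct evaluations of the formulae above. We take the LHeC
energies $E_e=60$~GeV and $E_p=7$~TeV~\cite{LHeC}, $M_W=80.37$~GeV, and one-loop
running from $\as(M_Z^2)=0.118$. We assume $R=45$~GeV. This corresponds to
$\theta_0=0.37^\circ$ at the LHeC, or to $2.8^\circ$ at HERA.

\begin{table}[htb]
\centering
\begin{tabular}{ccccccc}
\hline
$Q^2/M_W^2$ & $r$ & $L$ & $a$ & $h_+-1$ & $h_--(1-r)^2$ & $a\xi^2R^2/Q^2$\\
\hline
$1/3$ & 0.0043 & 2.47 & 0.0277 & $-0.2\%$ & $-0.8\%$ & $0.23\%$\\
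$1$   & 0.0128 & 3.57 & 0.0255 & $-0.5\%$ & $-1.9\%$ & $0.07\%$\\
$3$   & 0.0384 & 4.67 & 0.0236 & $-1.2\%$ & $-4.7\%$ & $0.02\%$\\
\hline
\end{tabular}
\caption{QCD corrections at $\xi=0.3$, from the small-$r$ forms in
Eq.~\ref{eq:smallr}. The last column is the prefactor of Eq.~\ref{eq:power}.}
\label{tab}
\end{table}

Between the first and last rows of Table~\ref{tab}, the correction to $h_+$ changes
by $-1.0\%$ and that to $h_-$ by $-3.9\%$. For any $n_D/n_U$ between $0$ and $1/2$, the
QCD correction to the shape of $\Delta$ then lies between about $-1\%$ and $+2\%$.

For comparison, the inclusive valence moment $\int x^2q\,dx$ samples similar
momentum fractions. Over the same interval, $\tau=0.056$, it changes by
$e^{-25\tau/12}-1=-11\%$. Since $4v$ runs from 1 to 3, a small relative change in
shape mimics half that relative change in $M_W$. The whole QCD correction is thus
equivalent to about $4.7$~GeV for the inclusive moment, and at most about $0.8$~GeV
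for $\Delta$. An error of $0.0009$ on $\as$~\cite{PDG} gives about $35$~MeV and
$6$~MeV respectively. At fixed $R$ the second figure falls almost as $1/s$, until
Eq.~\ref{eq:power} takes over. The first does not fall at all.

For the statistical error we use events with $\xi>0.2$, and take $\xi=0.3$ as
representative. As illustrative values we assume $\int N_U\,d\xi=0.3$ and
$\int N_D\,d\xi=0.1$ in this range.
\begin{itemize}
\item {\bf Electrons only.} The range from $Q^2=M_W^2/3$ to $r=1$ is
$0.25<v<0.987$. Here ${\rm Var}(v)=0.0453$, ${\rm Var}(h)=0.0250$ and
${\rm Cov}(v,h)=-0.0232$, so Eq.~\ref{eq:statsingle} gives
$\delta M_W/M_W=1.62/\sqrt{{\cal N}^-}$. The planned $1\,{\rm ab}^{-1}$ with $P_e=-0.8$
yields ${\cal N}^-\simeq2.2\times10^7$ and $\delta M_W\simeq30$~MeV.
\item {\bf Charge difference.} With $\delta v=1/2$ and $1\,{\rm ab}^{-1}$ for each
unpolarized beam, Eq.~\ref{eq:statdiff} gives about $85$~MeV. Fitting $n_D$ as well
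will increase this. The positron luminosity assumed here is far above the
$10\,{\rm fb}^{-1}$ used in Ref.~\cite{LHeC}.
\end{itemize}
Experimental systematic errors are not included. In particular, $x$ and $Q^2$ have
denoted the true values throughout. The hadronic energy scale, the resolution in
$\xi$ and the transverse momentum lost in the beam hole must all be unfolded.

\section{Summary and Outlook}
\label{sec:summary}

At fixed visible energy the CC charge difference obeys the sum rule of
Eq.~\ref{eq:local}, to all orders in $\as$ at leading power. For
$R^2\ll Q^2\ll\xi s$ its shape is the squared $W$ propagator. The spacelike mass
then follows from Eq.~\ref{eq:mass}, with none of the PDF parametrization, evolution
or NC data used in Refs.~\cite{source,H1,LHeC,FCC}. Eqs.~\ref{eq:nogo}
and~\ref{eq:bound} show that no weighted integral of inclusive data can match this
cancellation. The leading corrections, Eqs.~\ref{eq:hpm}, \ref{eq:power}
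and~\ref{eq:isr}, require only quantities which the same measurement provides.

The gain is in independence from theoretical input. We give no new measured value
of $M_W$. Our statistical estimates are also larger than the projected errors on the
on-shell mass, although that mass assumes the SM couplings and is mainly a
measurement of the weak mixing angle.

An analysis at the level of a few tens of MeV will need the $O(\as^2)$ terms in
Eqs.~\ref{eq:single} and~\ref{eq:power}, the remaining $O(\alpha)$ corrections, and a
detector study. For the finite-energy terms in $\Delta$, Eq.~\ref{eq:exact} already
allows the three-loop kernels to be used with a measured $z$ distribution. Since the
useful range of $Q^2$ is set by $R^2/s$, the method gives a reason to extend the
forward calorimetry of a future lepton--proton collider, and to run with both beam
charges.

\begin{thebibliography}{99}
\bibitem{source} A M Cooper-Sarkar, A Bodek, K Long, E Rizvi and H Spiesberger,
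{\it High-$Q^2$ Deep Inelastic Scattering at HERA}, hep-ph/9902277.
\bibitem{H1} H1 Collaboration and H Spiesberger, arXiv:1806.01176.
\bibitem{LHeC} D Britzger, M Klein and H Spiesberger, arXiv:2007.11799.
\bibitem{FCC} D Britzger, M Klein and H Spiesberger, arXiv:2203.06237.
\bibitem{adler} S L Adler, Phys. Rev. {\bf 143}, 1144 (1966).
\bibitem{forte} S Forte and L Magnea, Phys. Lett. {\bf B448}, 295 (1999).
\bibitem{NEC} X Liu and H X Zhu, Phys. Rev. Lett. {\bf 130}, 091901 (2023).
\bibitem{CLZ} H Cao, X Liu and H X Zhu, arXiv:2303.01530.
\bibitem{TV} L Trentadue and G Veneziano, Phys. Lett. {\bf B323}, 201 (1994).
\bibitem{CMT} K-B Chen, J-P Ma and X-B Tong, arXiv:2406.08559.
\bibitem{collins} J C Collins, Phys. Rev. {\bf D57}, 3051 (1998), hep-ph/9709499.
\bibitem{BS} A Berera and D E Soper, Phys. Rev. {\bf D53}, 6162 (1996).
\bibitem{MVV} S Moch, J A M Vermaseren and A Vogt, Nucl. Phys. {\bf B688}, 101
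(2004) and arXiv:0812.4168; J Davies, A Vogt, S Moch and J A M Vermaseren,
arXiv:1606.08907.
\bibitem{AEMP} G Altarelli, R K Ellis, G Martinelli and S-Y Pi, Nucl. Phys.
{\bf B160}, 301 (1979); W Furmanski and R Petronzio, Z. Phys. {\bf C11}, 293 (1982).
\bibitem{MPT} J K L Michel, P Pietrulewicz and F J Tackmann, arXiv:1810.12911.
\bibitem{spies} H Spiesberger, Phys. Rev. {\bf D52}, 4936 (1995).
\bibitem{blum} J Bl\"umlein, Z. Phys. {\bf C65}, 293 (1995).
\bibitem{CCcorr} M B\"ohm and H Spiesberger, Nucl. Phys. {\bf B304}, 749 (1988);
D Bardin, C Burdik, P Christova and T Riemann, Z. Phys. {\bf C44}, 149 (1989).
\bibitem{PDG} Particle Data Group, Phys. Rev. {\bf D110}, 030001 (2024).
\end{thebibliography}

\end{document}
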